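# Energy current large deviations and sound condensation in a harmonic ring with momentum exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuating hydrodynamics predicts that the energy current cumulants of a momentum-conserving chain on a ring grow with its size. We prove this from the microscopic dynamics of the harmonic chain with momentum exchange, and find the exact leading term of every cumulant. We then show that the hydrodynamic generating function is valid only below a threshold. Above it, a finite fraction of the energy condenses into one travelling sound wave. We obtain the generating function in this phase, and from it the complete large deviation function of the current.

---

On a ring in equilibrium the mean energy current is zero, but its fluctuations distinguish normal from anomalous conductors. In diffusive systems the cumulants decay with the size $N$ [1], and very rare currents may be carried by travelling density profiles [2]. In a hard particle gas, simulations show a fourth cumulant that grows with $N$ [3]. Dhar, Saito and Roy [4] explained such growth using fluctuating hydrodynamic theory (FHT) [5]. For the harmonic chain with momentum exchange [6] they modelled sound by two independent linear Langevin fields. This gave a generating function, cumulants $C_{2j}\propto N^{2j-2}$, and the ratio $C_2C_6/C_4^2=147/22$. They assumed that the coupling between heat and sound can be neglected, and suggested that it could explain deviations seen in their simulations.

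Rigorous work on this chain has treated the Green–Kubo formula [6] and the evolution of energy profiles [7,8]. Current large deviations have been computed at small bias for a pinned ring with a thermostat on every site [9]. Condensation of fluctuations is known in Gaussian models [10] and has been discussed for the thermalization of noisy harmonic chains [11]. We know of no microscopic derivation of the predictions of [4], and of no result beyond their radius of convergence.

In this Letter we supply both for the momentum exchange model. The coupling between heat and sound turns out to be negligible for every cumulant. For currents of order one it is essential, because the wave that carries the current cools the rest of the chain.

The model has momenta $p_x$ and stretches $r_x$, $x\in\mathbb Z_N$, with
$$\dot r_x=p_{x+1}-p_x,\qquad \dot p_x=r_x-r_{x-1}.$$
Each pair $p_x,p_{x+1}$ is also exchanged at rate $\gamma>0$. Put $n=N-1$. The initial state $z=(p,r)$ is uniform on the sphere $\sum p_x=\sum r_x=0$, $|z|^2=2nT$. The heat transferred in time $\tau$, averaged over bonds, is
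$$Q=\frac1N\Big[\int_0^\tau J\,dt+\sum_{\rm exchanges}\varepsilon_x\Big],\qquad J=-\frac12\sum_x r_x(p_x+p_{x+1}),$$
where $\varepsilon_x=(p_x^2-p_{x+1}^2)/2$ is evaluated just before the exchange. It differs from the heat through any one bond by a bounded amount.

**Current fluctuations:** Define
$$C_j=\lim_{\tau\to\infty}\frac{\langle Q^j\rangle_c}{\tau},\qquad \mu_N(\lambda)=\lim_{\tau\to\infty}\frac1\tau\log\langle e^{\lambda Q}\rangle .$$
In $\mu_N$, and in the probabilities below, the limit in $\tau$ may be read as either the upper or the lower limit. Write $\lambda=u/N$ and $w=uT/(\pi^2\gamma)$.

**Theorem.** *As $N\to\infty$ the following hold.*

*(i) The cumulants exist, the odd ones vanish, and, with $B_k$ the Bernoulli numbers,*
$$\frac{C_{2j}}{N^{2j-2}}\to\frac{B_{4j-2}}{(2j-1)!}\,\frac{T^{2j}}{\gamma^{2j-1}}.\tag{1}$$

*(ii) For $|w|<1$,*
$$N^2\mu_N(u/N)\to F(w)=2\pi^2\gamma\sum_{m\ge1}m^2\Big[2-\sqrt{1-w/m^2}-\sqrt{1+w/m^2}\Big].\tag{2}$$

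*(iii) For all real $w$,*
$$N\mu_N(u/N)\to\pi^2\gamma\,\big(\sqrt{|w|}-1\big)_+^2 .\tag{3}$$
*Consequently, for every open interval $\mathcal I$,*
$$\lim_{N\to\infty}\lim_{\tau\to\infty}\frac N\tau\log{\rm Prob}(Q/\tau\in\mathcal I)=-\inf_{\mathcal I}I,\qquad I(\iota)=\frac{\pi^2\gamma\,|\iota|}{T-|\iota|},\tag{4}$$
*where $I(\iota)=\infty$ for $|\iota|\ge T$.*

*(iv) Let $w>1$ and weight trajectories by $e^{uQ/N}$. The time-averaged fraction of the energy in the longest right-moving mode converges in probability to $1-w^{-1/2}$, as $\tau\to\infty$ and then $N\to\infty$.*

Equation (1) gives
$$C_2\simeq\frac{T^2}{6\gamma},\qquad C_4\simeq\frac{T^4N^2}{252\gamma^3},\qquad C_6\simeq\frac{T^6N^4}{1584\gamma^5}.$$
The ratio $147/22$ is therefore asymptotically exact. The amplitudes printed in [4] contain one extra inverse power of the damping constant, which cancels in this ratio.

The form of (2) is that predicted in [4]. Parts (iii) and (iv) have no counterpart there. For $|w|>1$ the series (2) is no longer real, and the true $\mu_N$ is of order $1/N$ rather than $1/N^2$. The rate function (4) has a cusp at zero. It diverges at the current obtained when all the energy moves at the sound speed, which is 1 here.

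**Mechanism:** This paragraph is a guide to the proofs, which are in the Supplementary Material. Set $T=1$. A long mode $m$, with energy $e_m$, is damped at rate $4\pi^2\gamma m^2/N^2$. The exchanges drive it like a bath at the temperature $\theta_0$ of the short modes. For $G=\sum a_me_m$, the biased generator $\mathcal L$ then gives
$$N^2e^{-G}\mathcal Le^{G}\approx\pi^2\gamma\sum_m\Big\{\big[w\,{\rm sgn}\,m+4m^2(a_m^2\theta_0-a_m)\big]e_m+4m^2a_m\theta_0\Big\}.$$
For $|w|<1$ one can take $\theta_0=1$ and choose $a_m$ to cancel the square bracket, which leaves (2). For $w>1$ no real $a_1$ does this. Mode 1 then takes a fraction $y$ of the energy and cools the bath to $\theta_0=1-y$. Minimizing over $a_1$ leaves $\pi^2\gamma Ny\,[w-1/(1-y)]$, whose maximum over $y$ gives (3). The main difficulty is to show that the bath stays uniform under the bias.

In summary, we have proved the FHT predictions for the momentum exchange ring and located the dynamical phase transition at which they fail. Beyond it, the current is carried by a single macroscopic sound wave. We have not determined the $N^{-2}$ term at $|w|=1$. Our methods use the linearity of the dynamics, so the predictions of [4] for the hard particle gas remain unproved.

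---

# Supplementary Material

By scaling we set $T=1$. The reflection $(p_x,r_x)\to(p_{-x},-r_{-x-1})$ reverses $Q$. Hence odd cumulants vanish, and we may take $u>0$. Throughout, $N$ is large, and constants implied by $\lesssim$ and $O$ do not depend on $N$.

**1. Notation.** Let $\sigma_x$ exchange $p_x$ and $p_{x+1}$. Thus $\sigma_xz=z+d_xv_x$, where $d_x=p_{x+1}-p_x$ and $v_x=\delta_x-\delta_{x+1}$ in the momentum coordinates. Put
$$\nabla_xf=f\circ\sigma_x-f,\qquad S=\sum_x\nabla_x,\qquad \Gamma f=\sum_x|\nabla_xf|^2,\qquad\mathcal D(f)=\tfrac\gamma2\langle\Gamma f\rangle .$$
Here $\langle\cdot\rangle$ is the average over the sphere, and $\|\cdot\|$ is the associated $L^2$ norm. The generator is $L=A+\gamma S$, where $A$ generates the Hamiltonian flow. We have $\langle e^{uQ/N}\rangle=\langle e^{\tau\mathcal L}1\rangle$, with
$$\mathcal Lf=Af+N^{-2}uJf+\gamma\sum_x\big(e^{u\varepsilon_x/N^2}f\circ\sigma_x-f\big).$$

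For $-N/2<m\le N/2$, $m\ne0$, let $k_m\in(0,2\pi)$ equal $2\pi m/N$ modulo $2\pi$. Set $\omega_m=2\sin(k_m/2)\ge4|m|/N$, $c_m=\cos(k_m/2)$, and
$$\psi_m=(2N)^{-1/2}\sum_xe^{-ik_mx}(p_x-e^{-ik_m/2}r_x),\qquad e_m=|\psi_m|^2,\qquad\theta_q=\frac1{2N}\sum_xe^{iqx}d_x^2 .$$
Then $A\psi_m=-i\omega_m\psi_m$, $\sum e_m=n$ and $J=\sum c_me_m$. With $\beta_m(x)=ie^{-ik_m(x+1/2)}$,
$$\nabla_x\psi_m=(2N)^{-1/2}\omega_m\beta_m(x)\,d_x,\qquad S\psi_m=-\tfrac12\omega_m^2(\psi_m+\bar\psi_{-m}).$$
For $G=\sum a_me_m$ it follows that $\nabla_xG=d_xg_x+bd_x^2$, where
$$g_x=\sqrt{2/N}\sum_ma_m\omega_m{\rm Re}\big(\beta_m(x)\bar\psi_m\big),\qquad b=\frac1{2N}\sum_m a_m\omega_m^2 ,$$
and
$$\begin{aligned}SG&=\sum_ma_m\omega_m^2\big(\theta_0-e_m-{\rm Re}\,\psi_m\psi_{-m}\big),\\ \sum_xg_x^2&=\sum_m\omega_m^2\big(a_m^2e_m+a_ma_{-m}{\rm Re}\,\psi_m\psi_{-m}\big).\end{aligned}\tag{S1}$$

We also use real orthonormal normal coordinates $(P_i,R_i)$, $1\le i\le n$, with $P$ linear in $p$ and $R$ linear in $r$. In these,
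$$A=\sum_i\omega_i\Lambda_{ii},\qquad \Lambda_{ik}=P_i\partial_{R_k}-R_k\partial_{P_i}.$$
Let $\dot z=\mathsf Bz$ be the damped flow $\dot P_i=-\omega_iR_i-\gamma\omega_i^2P_i$, $\dot R_i=\omega_iP_i$, and let $L_0$ be the derivative along it. Every quadratic form $U$ satisfies
$$LU=L_0U+\gamma\sum_xd_x^2\,U(v_x).\tag{S2}$$
For small fixed $\kappa>0$, the form $P_i^2+R_i^2+\kappa\omega_iP_iR_i$ is comparable to $P_i^2+R_i^2$. Its derivative along the damped flow is
$$-\omega_i^2\big[(2\gamma-\kappa)P_i^2+\kappa R_i^2+\kappa\gamma\omega_iP_iR_i\big],$$
so it decays at a rate $\gtrsim\omega_i^2$.

**2. Inverting the generator.** Let $\Pi$ be the average over all permutations of the momenta. The interchange process has the same spectral gap as the random walk [12], so $\|f-\Pi f\|\lesssim N\mathcal D(f)^{1/2}$. The next proof uses the identity $\Pi A\Pi=0$, which also underlies the hypocoercivity method of [14].

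**Lemma 1.** *On polynomials of degree at most $\ell$ and mean zero, all eigenvalues of $L$ have negative real part, and*
$$\|f\|_*:=\|f\|+N\mathcal D(f)^{1/2}\lesssim_\ell N^2\|Lf\| .$$

*Proof.* Spaces of spherical harmonics are orthogonal and invariant, so let $f$ be a homogeneous harmonic polynomial of degree $\ell\ge1$. On such polynomials the norm is proportional to the Fock norm, which we use in this proof. In it, monomials are orthogonal, and multiplication by a coordinate is adjoint to differentiation.

We have $\|A\|\le2\ell$. Also $0\le-S\le4\ell$. Indeed, $1-\sigma_x$ is at most twice the operator counting the degree in $v_x\cdot z$, and $\sum_x v_xv_x^T\le4$. Write $f=f^0+f'$, where $f^0$ consists of the monomials containing no $P$.

Put $\tilde f=\Pi f$. For fixed $k$, the polynomials $(\Lambda_{ik}\tilde f)_i$ transform in the standard representation of the permutation group, which is absolutely irreducible. Schur's lemma gives $\Pi A\tilde f=0$ and
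$$\|A\tilde f\|^2=\frac1n\sum_{i,k}\omega_k^2\|\Lambda_{ik}\tilde f\|^2 .$$
Expanding the square, with $\Delta_P=\sum_i\partial_{P_i}^2$, gives
$$\sum_i\|\Lambda_{ik}\tilde f\|^2\ge\|\tilde f'\|^2-2\langle\partial_{R_k}^2\tilde f,\Delta_P\tilde f\rangle .$$

Fix $\delta\le1/2$. At most $\delta n$ indices $k$ have $\omega_k<\delta$. Let $\Delta_<$ be the sum of $\partial_{R_k}^2$ over these, so that $\|\Delta_<\tilde f\|^2\le\delta n\ell^2\|f\|^2$. Now sum the last inequality over the other indices. As $\tilde f$ is harmonic, the cross terms add up to
$$2\langle\Delta_P\tilde f+\Delta_<\tilde f,\Delta_P\tilde f\rangle\ge-\tfrac12\|\Delta_<\tilde f\|^2.$$
Therefore
$$\|\tilde f'\|^2\le2\delta^{-2}\|A\tilde f\|^2+\delta\ell^2\|f\|^2 .\tag{S3}$$

In $\langle f^0,e^{tA}f^0\rangle$, the weight of each monomial is multiplied by a product of factors $\cos\omega_kt$. Since $N\omega_k\ge4$, the average of $|\cos\omega_kt|$ over $[0,N]$ is at most $3/4$. So for some $t\le N$,
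$$\|f^0\|/\sqrt2\le\|e^{tA}f^0-f^0\|\le N\|Af\|+2\|f'\| .$$
Combine this with (S3) for small $\delta$, and with the bound on $f-\tilde f$. This gives $\|f\|\lesssim N\|Af\|+N\mathcal D(f)^{1/2}$. The stated estimate follows, because $\|Af\|\lesssim\|Lf\|+\mathcal D(f)^{1/2}$ and $\mathcal D(f)\le\|f\|\,\|Lf\|$.

Finally, an eigenfunction with purely imaginary eigenvalue has $\mathcal D(f)=0$. Then $f=\Pi f$, so $Lf=\Pi A\Pi f=0$ and $f=0$. ∎

**3. Proof of (i).** The term of order $u^i$ in $\mathcal L$ raises degrees by at most $2i$. To order $u^j$ we may therefore compress $\mathcal L$ to polynomials of degree at most $2j$. By Lemma 1, at $u=0$ this matrix has a simple eigenvalue $0$, with all others in the open left half-plane. Analytic perturbation theory shows that the cumulants exist, and that $\sum_jC_j(u/N)^j/j!$ is the formal perturbed eigenvalue.

In this section all series in $u$ are formal, and all estimates refer to each coefficient in $L^2$. On polynomials of fixed degree, the $L^p$ norms with $1\le p<\infty$ are equivalent uniformly in $N$, by hypercontractivity on the sphere [13]. We may thus multiply such estimates.

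Define $a_m$, vanishing at $u=0$, by $\gamma N^2\omega_m^2(a_m-a_m^2)=uc_m$. Its $j$th coefficient is $O(|m|^{-2j})$, and the first is odd in $m$. With $G=\sum a_me_m$ and $\zeta_x=\nabla_xG+u\varepsilon_x/N^2$,
$$e^{-G}\mathcal Le^G=L+\gamma\sum_x(e^{\zeta_x}-1)\nabla_x+V,\qquad V=\frac{uJ}{N^2}+\gamma\sum_x(e^{\zeta_x}-1).$$
Here $g_x=O(N^{-3/2})$, $b=O(N^{-3})$ and $\sum_x\varepsilon_x=0$. Hence
$$N^2V=uJ+\gamma N^2\Big(SG+\tfrac12\sum_xd_x^2g_x^2\Big)+O(N^{-1/2}).$$

We may replace $d_x^2/2$ by $1$ with an error $o(1)$. Modes with $|m|>M$ contribute $O(M^{-1/2})$ to this error. The others give finitely many quadratic terms multiplied by $\theta_q-\delta_{q0}$. That factor has mean zero, and its matrix has Hilbert–Schmidt norm $O(N^{-1/2})$, so it is $O(N^{-1/2})$.

By (S1) and the choice of $a_m$, the terms in $e_m$ now cancel, leaving
$$N^2V=F_N+\mathcal R,\qquad F_N=\gamma N^2\sum_m\omega_m^2a_m,\qquad\mathcal R=\sum_mo_m{\rm Re}\,\psi_m\psi_{-m}+o(1),$$
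where $o_m=\gamma N^2\omega_m^2[a_ma_{-m}-(a_m+a_{-m})/2]=O(m^{-2})$. The sum in $\mathcal R$ equals $N^2A\Xi$, for
$$\Xi=-\sum_m\frac{o_m\,{\rm Im}\,\psi_m\psi_{-m}}{2N^2\omega_m}.$$
We have $\Xi=O(N^{-1})$ and $N^2S\Xi=O(N^{-1}\log N)$. Thus $\mathcal R=O(1)$, $\mathcal R=N^2L\Xi+o(1)$, and $\|\Xi\|_*=o(1)$.

Write the eigenvalue of $N^2e^{-G}\mathcal Le^G$ as $F_N+\sum\rho_ju^j$. Write its eigenfunction as $1+\sum\Phi_ju^j$, with $\langle\Phi_j\rangle=0$. Let $\mathcal T=\gamma N^2\sum_x(e^{\zeta_x}-1)\nabla_x$. At order $j$,
$$N^2L\Phi_j+\mathcal R_j-\rho_j=-\sum_{0<i<j}(\mathcal T_i+\mathcal R_i-\rho_i)\Phi_{j-i}.$$
Since $e^{\zeta_x}-1=O(N^{-3/2})$, Cauchy–Schwarz in $x$ gives $\|\mathcal T_i\Phi\|\lesssim N\mathcal D(\Phi)^{1/2}$ for $\Phi$ of bounded degree.

Suppose that $\rho_i$ and $\|\Phi_i\|_*$ are $o(1)$ for all $i<j$. Then the right side is $o(1)$. Averaging gives $\rho_j=o(1)$. Lemma 1, applied to $\Phi_j+\Xi_j$, gives $\|\Phi_j\|_*=o(1)$. By induction, every $\rho_j$ tends to zero.

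By dominated convergence, the coefficients of $F_N$ tend to those of
$$F=4\pi^2\gamma\sum_{j\ge1}\binom{4j}{2j}\frac{\zeta(4j-2)}{(4j-1)16^j}\,w^{2j}.$$
Inserting $\zeta(4j-2)=(2\pi)^{4j-2}B_{4j-2}/[2(4j-2)!]$ gives (1). ∎

**4. Lower bounds.** To prove (iv) as well, we add a source $\pi^2\gamma sN^{-2}\int e_1dt$ to the exponent, and call the resulting growth rate $\mu$. Either $s=0$, or $w>1$ and $|s|$ is small. Put $\hat w=w+s$ and $h=uJ+\pi^2\gamma se_1$.

Fix $M$, and call a mode *low* if $|m|\le M$. Set
$$X=1+\sum_{\rm low}e_m,\qquad y=\frac1n\sum_{\rm low}e_m .$$
For $G=\sum_{\rm low}a_me_m$ with fixed real $a_m$, we have pointwise $|g_x|\lesssim N^{-3/2}\sqrt X$, $|b|\lesssim N^{-3}$ and $|\nabla_xG|\lesssim N^{-1/2}$. Taylor expansion and (S1) give
$$N^2\sum_x(e^{\nabla_xG}-1)=4\pi^2\sum_{\rm low}m^2\big[(a_m^2\theta_0-a_m)e_m+a_m\theta_0\big]+\mathcal O_G+O(N^{-1/2}X).\tag{S4}$$
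Here $\mathcal O_G$ is a finite combination, with bounded coefficients, of the following terms and their conjugates:

- $\psi_m\psi_{-m}$;
- $\psi_m\psi_{m'}\theta_q$, with $q=O(1/N)$;
- $\bar\psi_m\psi_{m'}\theta_q$, with $m\ne m'$ and $q=O(1/N)$.

Each product of two amplitudes in this list oscillates under $A$ at a frequency of exact order $1/N$, with one exception. The *resonant* product $\bar\psi_m\psi_{-m}$ has frequency zero, and it comes with $|q|=4\pi|m|/N\neq0$.

Let $f=e^G/\|e^G\|$ and $\nu(\cdot)=\langle f^2\,\cdot\,\rangle$. Change the exchange rates to $\gamma f\circ\sigma_x/f$. Since $Af=0$, the measure $\nu$ is stationary for the new process. By detailed balance, its exchanges carry no mean current, and its relative entropy per unit time is $\mathcal D(f)$. Jensen's inequality gives
$$N^2\mu\ge\nu(h)-N^2\mathcal D(f).\tag{S5}$$

Under $\nu$ the low phases are independent and uniform. The low energies have density proportional to $e^{2G}(1-y)^{n-2M-1}$. Given the low modes, the others are uniform on a sphere. So they carry no mean current, and the conditional mean of $d_x^2$ is $2(1-y)+O(1/N)$. Hence
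$$N^2\mathcal D(f)=\frac{\gamma N^2}2\,\nu\Big(\sum_x(e^{\nabla_xG}-1)^2\Big)=4\pi^2\gamma\sum_{\rm low}m^2a_m^2\,\nu\big((1-y)e_m\big)+O\big(N^{-1/2}\nu(X)\big).$$

For $w<1$ take
$$a_m(w)=\tfrac12\Big(1-\sqrt{1-w\,{\rm sgn}(m)/m^2}\Big).\tag{S6}$$
The low energies converge, with their moments, to independent exponential variables with means $1/(1-2a_m)$. The right side of (S5) tends to $4\pi^2\gamma\sum_{\rm low}m^2a_m$. Letting $M\to\infty$ gives the lower bound in (2).

For $\hat w>1$ take $M=1$, $a_1=\sqrt{\hat w}/2$ and $a_{-1}=0$. By Laplace's method, $e_1/n\to y_*=1-\hat w^{-1/2}$ and $e_{-1}/n\to0$. Thus
$$\liminf N\mu\ge\pi^2\gamma\hat w\,[y_*-y_*(1-y_*)]=\pi^2\gamma(\sqrt{\hat w}-1)^2 .$$
In all cases the choice $f=1$ gives $N^2\mu\ge-O(1)$. Together these give the lower bound in (3).

**5. A nearly optimal measure.** We use the Feynman–Kac bound in its $L^2$ form [15]. For real $\phi\in C^1$, conjugate the biased generator by $e^\phi$ and take its symmetric part. The function $\zeta_x=\nabla_x\phi+u\varepsilon_x/N^2$ is odd under $\sigma_x$, so
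$$\mu\le\sup_{f\ge0,\ \|f\|=1}\Big\{\Big\langle f^2\Big[\frac h{N^2}+A\phi+\gamma\sum_x(\cosh\zeta_x-1)\Big]\Big\rangle-\mathcal D(f)\Big\}.$$
The expression in braces is convex in $\phi$ and concave in $f^2$.

For each $N$ we shall apply $A$ to only finitely many test functions, all chosen in advance. Complex ones are split into real and imaginary parts. For each of them, let $b_\phi>0$ be a bound on all $|\nabla_x\phi|$, and let $\mathcal K$ be the convex hull of the functions $\pm\phi/b_\phi$. Since $\mathcal K$ is compact and convex, the minimax theorem [16] provides a single $f$ such that $\nu=\langle f^2\,\cdot\,\rangle$ satisfies
$$N^2\mu\le N^{-1}+\nu(h)-N^2\mathcal D(f)+N^2\nu(A\phi)+O\Big(\nu\Big(N^2\Gamma\phi+N^{-2}\sum_x\varepsilon_x^2\Big)\Big)\tag{S7}$$
for all $\phi\in\mathcal K$. From now on $f$ and $\nu$ denote these objects.

Put $K=1+|\nu(h)|$, so that $K\lesssim N$. Recall that $\sum\varepsilon_x^2\lesssim N^2$ and $N^2\mu\ge-O(1)$. Taking $\phi=0$ gives
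$$\nu(h)\ge-O(1),\qquad N^2\mathcal D(f)\lesssim K.$$
Cauchy–Schwarz gives the first inequality below, for every bounded $\phi$. Optimizing (S7) over multiples of a test function gives the second.
$$|\nu(S\phi)|\lesssim\frac{\sqrt{K\nu(\Gamma\phi)}}N,\qquad|\nu(A\phi)|\lesssim\frac{\sqrt{K\nu(\Gamma\phi)}}N+\frac{Kb_\phi}{N^2}.\tag{S8}$$

Let $H_x\ge0$ depend only on $r$, with $\sum_xH_x\le H$ for a constant $H$. Then
$$\nu\Big(\sum_xp_x^2H_x\Big)\lesssim\sqrt K\,H.\tag{S9}$$
To see this, let $\bar H$ be the spatial mean of $H_x$ and $\Delta$ the lattice Laplacian, and take $\phi=\sum p_x^2[\Delta^{-1}(H_\cdot-\bar H)]_x$. Then $S\phi=\sum p_x^2(H_x-\bar H)$ and $\Gamma\phi\lesssim N^2H^2$. Also $\bar H\sum p_x^2\le 2H$. So (S8) gives (S9).

Next take $\phi=\sum p_x^3(r_x-r_{x-1})$, for which $\Gamma\phi\lesssim N^4$ and $b_\phi\lesssim N^2$. Since $\sum p_x^3\Delta p_x\le-3\sum\varepsilon_x^2$,
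$$3\sum_x\varepsilon_x^2\le3\sum_xp_x^2(r_x-r_{x-1})^2-A\phi .$$
By (S8) and (S9), $\nu(\sum\varepsilon_x^2)\lesssim NK$. Thus (S7) improves to
$$N^2\mu\le\nu(h)-N^2\mathcal D(f)+O(K/N).\tag{S10}$$

**Lemma 2.** *Uniformly in $m$ and $M$, we have $\nu(e_m)\lesssim K$ and $\big|\nu\big(\sum_{|m|>M}c_me_m\big)\big|\lesssim KM^{-1/4}$.*

*Proof.* For $m\ge1$, let $\mathcal E_m$ be the sum of $P_i^2+R_i^2+\kappa\omega_iP_iR_i$ over the real modes of frequency $\omega_m$. It is comparable to $e_m+e_{-m}$. By (S2), there are constants $c,c'>0$ such that
$$L\mathcal E_m\le\omega_m^2(c'-c\,\mathcal E_m),\qquad|\nabla_x\mathcal E_m|\lesssim\omega_mN^{-1/2}|d_x|\sqrt{1+\mathcal E_m}.$$
For $\phi=\varphi(\mathcal E_m)$ with $0\le\varphi'\le1$, (S8) therefore gives
$$\omega_m^{-2}|\nu(L\phi)|\lesssim m^{-1}\big(\sqrt{K\nu(1+\mathcal E_m)}+K\big).$$
The choice $\varphi(e)=e$ yields $\nu(\mathcal E_m)\lesssim K$. Next choose $\varphi'(e)=\min(e/\sqrt m,1)$. Then $L\phi\le\varphi'L\mathcal E_m+\gamma\,\Gamma\mathcal E_m/(2\sqrt m)$, and we obtain
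$$\nu\big(\mathcal E_m1_{\mathcal E_m>\sqrt m}\big)\lesssim K/\sqrt m.\tag{S11}$$

The current of the modes $|m|>M$ is bilinear in $p$ and $r$, and $Sp=\Delta p$. So it equals $S\phi$ for a bilinear $\phi$ with $\nabla_x\phi=d_xt_x$. Here $t$ depends only on $r$. Its unitary Fourier coefficients vanish for $|m|\le M$ and satisfy $|\hat t_m|\le|\hat r_m|/\omega_m$.

Choose $c_0$ such that $|\hat r_m|^2\le c_0\mathcal E_{|m|}$. Split $t=t'+t''$, where $t'$ contains the modes with $|\hat r_m|^2\le c_0\sqrt{|m|}$. Then $\sum_xt_x'^2\lesssim N^2M^{-1/2}$, so (S9) gives
$$\nu\Big(\sum_x d_x^2t_x'^2\Big)\lesssim\sqrt KN^2M^{-1/2}.$$
For $t''$, use $\sum d_x^2\lesssim N$ and $|t''_x|\le N^{-1/2}\sum|\hat t''_m|$. By Minkowski's inequality and (S11),
$$\nu\Big(\sum_xd_x^2t_x''^2\Big)^{1/2}\lesssim N\sum_{m>M}\frac1m\Big(\frac K{\sqrt m}\Big)^{1/2}\lesssim N\sqrt KM^{-1/4}.$$
Hence $\nu(\Gamma\phi)\lesssim N^2KM^{-1/2}$, and (S8) completes the proof. ∎

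**6. Uniformity of the bath.** Constants in this section may depend on $M$. Call $Y$ *admissible* if it is a smooth function of the low amplitudes with $|Y|\lesssim X$, and with first and second derivatives $\lesssim\sqrt X$. The formulas of Section 1 then give $\Gamma Y+|SY|\lesssim N^{-2}X$. Lemma 2 gives $\nu(X)\lesssim K$.

**Lemma 3.** *Let $Y$ be admissible, with $AY=i\Omega Y$, and let $q\in(2\pi/N)\mathbb Z$ be $O(1/N)$.*

*(a) If $|\Omega|$ is of exact order $1/N$, then $\nu(Y)$ and $\nu(Y\theta_q)$ are $O(N^{-1/4}K)$.*

*(b) If $\Omega=0$, $q\ne0$ and $|Y|\lesssim\sqrt X$, then $\nu(Y\theta_q)=O(N^{-1/4}K)$.*

*(c) If $\Omega=0$ and $Y\ge0$, then $\nu(Y\theta_0)\le\nu(Y(1-y))+O(N^{-1/4}K)$.*

*Proof.* We describe the transport of $d_x^2$ by a walk with heavy-tailed steps. This is related to the closure for second moments used in [7,8] and to the Lévy walk picture of [17].

*The walk.* Along the damped flow,
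$$\int_0^\infty\sum_x(v_x\cdot e^{t\mathsf B}z)^2dt=\frac{|z|^2}{2\gamma}.\tag{S12}$$
Hence $W(x,t)=\gamma(v_x\cdot e^{t\mathsf B}v_0)^2$ is a probability law for a step $(\xi,t)$, and it is even in $\xi$. We write $\mathbb E$ for its expectation.

The probability that $t>t_0$ is $|e^{t_0\mathsf B}v_0|^2/2$. By the decay estimate of Section 1, this is
$$\lesssim N^{-1}\sum_m\omega_m^2e^{-c\omega_m^2t_0}\lesssim t_0^{-3/2}.$$
Since $\mathsf B$ is bounded and of finite range, $|v_x\cdot e^{t\mathsf B}v_0|\lesssim e^{c't-|x|}$, where $|x|$ is the distance on the ring. So the tail of $|\xi|+t$ also has exponent $3/2$, uniformly in $N$.

A damped mode started from $(P,R)=(1,0)$ has $\int P^2dt=\int R^2dt=1/(2\gamma\omega^2)$. Summing over modes gives $\mathbb E\,t=n/(2\gamma N)$. For ${\rm Re}\,\alpha\ge0$ and $\alpha=O(1/N)$, put $\hat W=\mathbb E\,e^{iq\xi-\alpha t}$. The tail bound gives
$$1-\hat W=\frac{\alpha}{2\gamma}+O(N^{-3/2}),\qquad\mathbb E|e^{iq\xi-\alpha t}-1|^2\lesssim N^{-3/2}.\tag{S13}$$

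*A corrector.* Define the quadratic form $U(z)=\int_0^\infty e^{-\alpha t}\theta_q(e^{t\mathsf B}z)\,dt$. By (S12) and (S2),
$$|U|\lesssim1,\qquad LU=\alpha U-(1-\hat W)\theta_q .$$
In terms of its bilinear form, $\nabla_xU=2d_xU(v_x,\tilde z)$, where $\tilde z=(z+\sigma_xz)/2$ is orthogonal to $v_x$. Suppose the factor $e^{iqx'-\alpha t}$ in the definition of $U$, with $x'$ the summed site, were replaced by $e^{iqx}$. Then $U(v_x,\tilde z)$ would vanish, by the polarized form of (S12). Applying Cauchy–Schwarz to the difference, with (S12) and (S13), gives
$$|\nabla_xU|\lesssim N^{-1}N^{-3/4}|\tilde z|\,|d_x|\lesssim N^{-5/4}|d_x|,\qquad\Gamma U\lesssim N^{-3/2}.$$

The product rule reads
$$L(YU)=(\alpha+i\Omega)YU-(1-\hat W)Y\theta_q+\gamma USY+\gamma\sum_x\nabla_xY\,\nabla_xU .$$
Moreover, $\Gamma(YU)\lesssim N^{-3/2}|Y|^2+N^{-2}X$ and $|\nabla_x(YU)|\lesssim N^{1/4}$. By (S8),
$$\big|(1-\hat W)\nu(Y\theta_q)-(\alpha+i\Omega)\nu(YU)\big|\lesssim N^{-7/4}\Big(K+\sqrt{K\nu(|Y|^2)}\Big).\tag{S14}$$
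In all cases $\nu(|Y|^2)\lesssim NK$, so the right side is $O(N^{-5/4}K)$.

*Case (a).* Take $\alpha=-i\Omega$. Then $|1-\hat W|\gtrsim1/N$ by (S13), and (S14) gives the bound on $\nu(Y\theta_q)$. Also $\nu(Y)=\nu(AY)/(i\Omega)=O(K/N)$, by (S8).

*Case (c).* Take $q=0$ and $\alpha=1/N$. Then (S13) and (S14) give $\nu(Y\theta_0)=2\gamma\nu(YU)+O(N^{-1/4}K)$. Now $U$ is a sum over modes. The low modes contribute $O(1/N)$ to $2\gamma U$. By (S12), the others contribute at most $1-y$.

*Case (b).* Take $\alpha=0$. Now $\nu(|Y|^2)\lesssim K$, so the right side of (S14) is $O(N^{-7/4}K)$. It suffices to show that $1-\hat W\gtrsim N^{-3/2}$.

Let $\varphi_k(t)$ be $\omega^2P(t)$ for the damped mode of wavenumber $k$ started from $(1,0)$. Parseval's identity gives
$$2(1-\hat W)=\frac\gamma N\sum_k\int_0^\infty(\varphi_k-\varphi_{k+q})^2dt .$$
Uniformly for $N^{-1/2}\le k\le2N^{-1/2}$ and $t\le N$, the explicit solution of the damped oscillator gives
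$$\varphi_k-\varphi_{k+q}=k^2\big[e^{-\gamma k^2t/2}\big(\cos kt-\cos(k+q)t\big)+o(1)\big].$$
Since $q$ is a nonzero multiple of $2\pi/N$, each such $k$ contributes an integral $\gtrsim k^4N\ge1/N$. There are $\gtrsim\sqrt N$ of them, which proves the bound. ∎

**7. Upper bounds.** For every bounded $G$, the inequality $2f\,(f\circ\sigma_x)\le f^2e^{\nabla_xG}+(f\circ\sigma_x)^2e^{-\nabla_xG}$ gives
$$-\mathcal D(f)\le\gamma\,\nu\Big(\sum_x(e^{\nabla_xG}-1)\Big).\tag{S15}$$

*Proof of (iii) and (iv).* Take $a_m=\sqrt{\hat w}/(2m)$ for $1\le m\le M$, and $a_m=0$ otherwise. No resonant term then appears in (S4), so Lemma 3(a) gives $\nu(\mathcal O_G)=o(N)$. Put $y_m=e_m/n$ and $y_+=\sum_{m=1}^My_m\le y$.

Combine (S10), (S15) and (S4) with Lemmas 2 and 3(c), and discard the negative current of the low left-moving modes. Since $K\lesssim N$,
$$\frac{N\mu}{\pi^2\gamma}\le\nu\Big(\sum_{m=1}^My_m\big[w+s\delta_{m1}+\hat w(1-y_+)-2m\sqrt{\hat w}\,\big]\Big)+O(M^{-1/4})+o(1).$$
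For small $|s|$ the bracket is largest at $m=1$. The sum is therefore at most
$$y_+\big[\hat w(2-y_+)-2\sqrt{\hat w}\,\big]\le(\sqrt{\hat w}-1)_+^2 .$$
Let $N\to\infty$ and then $M\to\infty$. With Section 4, this proves
$$N\mu\to\pi^2\gamma(\sqrt{w+s}-1)_+^2.$$

At $s=0$ this is (3). That limit is finite and differentiable for all real $u$. So the Gärtner–Ellis theorem [18] applies, with speed $\tau_N/N$, along every sufficiently fast sequence $\tau_N\to\infty$. For $0\le\iota<1$, the Legendre transform is
$$\pi^2\gamma\,\sup_w\big[w\iota-(\sqrt{|w|}-1)_+^2\big]=\frac{\pi^2\gamma\,\iota}{1-\iota},$$
and it is infinite for $\iota\ge1$. This proves (4).

For $w>1$, the derivative of the limit with respect to $s$ at $s=0$ is $\pi^2\gamma(1-w^{-1/2})$. The exponential Chebyshev inequality in the weighted ensemble, with small $s$ of either sign, gives (iv). ∎

*Proof of (ii).* Let $s=0$, $w<w'<1$ and $u'=\pi^2\gamma w'$. Take $a_m=a_m(w')$ from (S6). Let $G_+$ and $G_-$ be the sums of $a_me_m$ over the low modes with $m>0$ and $m<0$ respectively. The coefficients in $G_-$ are negative.

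To control the resonant terms, we cut off the left-moving modes. For $\eta>0$, use $e^G=e^{G_+}(\eta+e^{G_-})$ in (S15). With $\chi=e^{G_-}/(\eta+e^{G_-})$, we have exactly
$$e^{\nabla_xG}=\chi\,e^{\nabla_x(G_++G_-)}+(1-\chi)\,e^{\nabla_xG_+}.$$
Apply (S4) to both terms. The oscillating part is $\mathcal O_{G_+}+\chi(\mathcal O_{G_++G_-}-\mathcal O_{G_+})$. Every term multiplied by $\chi$ here contains a left-moving amplitude. In those amplitudes, $\chi$ and its derivatives have Gaussian decay, and $A\chi=0$. The resulting weights are thus admissible and $\lesssim\sqrt X$. By Lemma 3(a) and (b), the oscillating part has mean $o(1)K$.

The remaining terms containing $\theta_0$ have the admissible weights
$$e_m\ (m>0),\qquad \chi e_m\ (m<0),\qquad\sum_{m=1}^Mm^2(a_m+\chi a_{-m}).$$
All are nonnegative, because $a_m+a_{-m}\ge0$. Lemma 3(c) therefore lets us replace $\theta_0$ by $1$ in an upper bound. Using $4m^2(a_m-a_m^2)=w'\,{\rm sgn}\,m$, we get
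$$u'\nu\Big(\sum_{\rm low}c_me_m\Big)-N^2\mathcal D(f)\le F(w')+\pi^2\gamma\,\nu\Big((1-\chi)\sum_{m=-M}^{-1}\big(4m^2|a_m|-w'e_m\big)\Big)+o(1)K .$$
The last sum is bounded above, and it is positive only on a bounded set of left-moving energies. On that set, $1-\chi\le\eta e^{-G_-}=O_M(\eta)$. By (S10) and Lemma 2,
$$N^2\mu\le F(w')+O_M(\eta)-(u'-u)\,\nu(J)+\big[O(M^{-1/4})+o(1)\big]K .$$

Recall that $K=1+u|\nu(J)|$ and $u\,\nu(J)\ge-O(1)$. For large $M$, the term $-(u'-u)\nu(J)$ absorbs the errors proportional to $\nu(J)$ whenever $\nu(J)\geq0$. Hence
$$\limsup_{N\to\infty}N^2\mu\le F(w')+O_M(\eta)+O(M^{-1/4})+O(w'-w).$$
Let $\eta\to0$, then $M\to\infty$, and finally $w'\downarrow w$. Together with Section 4, this proves (2). ∎
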